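# Constraints and their algebra for all $b$-deformed double weighted Hurwitz numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonzom and Nador proved differential constraints, and computed their commutators, for two cubic families of $b$-deformed constellations. We prove the constraints for every weight function and arbitrary vertex degrees, and we give one closed formula for the structure operators of their algebra. This proves the rooting property conjectured by Chapuy and Dołęga, which we refine to a symmetry in the degrees of both the root face and the root vertex. We also obtain the constraints and their algebra for Macdonald polynomials.

## 1. Introduction

### 1.1. Setting

Let $\alpha=1+b$, let $K\supseteq\mathbb Q(b)$ be a field, and let $\mathcal F=K[p_1,p_2,\dots]$ with $\deg p_n=n$. The auxiliary variables $x,y,x_a$ have degree 1. The Jack polynomials $P_\lambda=P^{(\alpha)}_\lambda$ form an orthogonal basis of $\mathcal F$ for the form $\langle p_\lambda,p_\mu\rangle=\delta_{\lambda\mu}z_\lambda\alpha^{\ell(\lambda)}$.

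Fix $G\in K[z]$ of degree $k$ and $q_1,q_2,\ldots\in K$. These parameters may be indeterminates, and Section 6 treats non-polynomial $G$. The tau function of Chapuy and Dołęga [CD] is
$$
\tau=\sum_\lambda t^{|\lambda|}G_\lambda\frac{P_\lambda(\mathbf p)P_\lambda(\mathbf q)}{\langle P_\lambda,P_\lambda\rangle},
\qquad
G_\lambda=\prod_{(i,j)\in\lambda}G\big(\alpha(j-1)-(i-1)\big).
$$
For $G=\prod_{l=1}^k(u_l+z)$ it counts $b$-weighted non-oriented $k$-constellations.

The *currents* are $J_n=\alpha n\,\partial/\partial p_n$ and $J_{-n}=p_n$ for $n>0$, and $J_0=0$. An operator has *length* at most $e$ if it is a locally finite linear combination of products of at most $e$ currents. Define $\Lambda=\Lambda_x$ on $\mathcal F[x]$ by
$$
\Lambda(fx^a)=\sum_{e\ge0}x^eJ_{e-a}f+b\,a\,fx^a\qquad(f\in\mathcal F).
$$
Under $x^a\leftrightarrow y_a$, this is the operator $\Lambda_Y$ of [CD, BN], and multiplication by $x$ is $Y_+$. Put $Q(z)=\sum_{m\ge1}t^mq_mz^m$. For $i,m\geq 1$ define operators on $\mathcal F[[t]]$ by
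$$
A_{i,m}f=[x^i]\,\big(xG(\Lambda)\big)^mf,
\qquad
L_i=i\frac{\partial}{\partial p_i}-\frac1\alpha\sum_{m\ge1}t^mq_mA_{i,m}.
$$
Up to sign, the $L_i$ are the candidate constraints of [BN, §2.3].

### 1.2. Previous results

The equations $L_i\tau=0$ express a rooting property conjectured in [CD]; see the introduction of [BN]. The following cases were known.

* Maps and bipartite maps satisfy Virasoro constraints, by the theory of $\beta$-ensembles [AvM]. The monotone single case is treated in [BCD].
* Bonzom and Nador [BN, Theorem 2] proved $L_i\tau=0$ and computed $[L_i,L_j]$ in two families: $k\le3$ with $q_m=\delta_{m,1}$, and $k=1$ with $q_m=0$ for $m>3$. They left the general case open.
* Chidambaram, Dołęga and Osuga [CDO] used $\mathcal W$-algebras to prove constraints for every rational $G$, in the *single* case $q_m=\delta_{m,1}$.
* At $b=0$, related Ward identities appear in [MMM, DMP, Dr]. For general $b$ and $k=1$, Ward identities are derived in [MOP] from a two-$\beta$-ensemble integral, using an identity that is checked there in examples.

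To my knowledge, the constraints were open for general $(G,\mathbf q)$, and no formula for $[L_i,L_j]$ was known beyond cubic order.

### 1.3. New results

**Theorem 1.** For all $G$ and $\mathbf q$, we have $L_i\tau=0$ for every $i\ge1$. Every solution of these equations in $\mathcal F[[t]]$ lies in $K[[t]]\,\tau$.

To describe the algebra, let $\rho$ be the $\mathcal F$-linear operator on $\mathcal F[x,y]$ given by
$$
\rho(x^ay^c)=\sum_{e=0}^{c-1}x^ey^{a+c-e}.
$$
Extend $\Lambda_x$ linearly in $y$, and put $W(w)=Q\big(xG(\Lambda_x+w\rho)\big)$. Let $\Delta$ be the second divided difference of $W$ at $0,-1,\alpha$:
$$
\Delta=\frac{W(\alpha)}{\alpha(\alpha+1)}+\frac{W(-1)}{\alpha+1}-\frac{W(0)}{\alpha}
=\sum_{n\ge2}\frac{\alpha^{n-1}+(-1)^n}{\alpha+1}\,[w^n]W(w).
\tag{1}
$$
Define $C_{ij}^lf=[x^iy^j]\,\Delta(fy^l)$ and $D_{ij}^l=C_{ij}^l-C_{ji}^l$.

**Theorem 2.**

**(a)** For all $i,j\ge1$,
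$$[L_i,L_j]=\sum_{l\ge1}D_{ij}^lL_l .$$

**(b)** These are the only compatibility conditions. Let $f_1,f_2,\ldots\in\mathcal F[[t]]$ tend to $0$ $t$-adically. The system $L_if=f_i$ $(i\geq1)$ has a solution if and only if $L_if_j-L_jf_i=\sum_lD_{ij}^lf_l$ for all $i,j$.

**(c)** We have $D_{ij}^l=\sum_{m\geq1}t^mq_mD_{ij}^l(m)$, where $D_{ij}^l(m)$ is independent of $t$ and $\mathbf q$ and has length at most $km-2$. Its coefficients, as a combination of products of currents, are integer polynomials in $b$ and the coefficients of $G$.

**(d)** This bound is optimal. Suppose $q_n=\delta_{n,m}$ for all $n$, $km\ge2$ and $i\ne j$. In any relation $[L_i,L_j]=t\sum_l\tilde D^lL_l$, some $\tilde D^l$ has length at least $km-2$. In particular, the structure operators cannot be scalars when $km\ge3$.

**Theorem 3.** Let the $q_m$ be indeterminates and put $\tau_{i,m}(\mathbf p,\mathbf q)=t^mA_{i,m}\tau$. Then
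$$\tau_{i,m}(\mathbf p,\mathbf q)=\tau_{m,i}(\mathbf q,\mathbf p).$$

Corollary 7 deduces the rooting and duality properties for all $k$-constellations. Theorem 8 is the Macdonald analogue of Theorems 1 and 2(a).

**Method.** We conjugate the de Rham complex of $\mathcal F$ by the Cauchy kernel and by the operator $P_\lambda\mapsto G_\lambda P_\lambda$. The main point is to extend this diagonal operator to differential forms.

Several ingredients come from earlier work. Conjugation by the diagonal operator is standard for hypergeometric tau functions; see, e.g., [MOP, §2.2]. The operator $\Lambda$ is the Lax operator of Nazarov and Sklyanin [NS1], and the idea of Dunkl operators in infinitely many variables is from [SV]. Symmetric functions with several distinguished variables are used as in [CM]. In finitely many variables, Dunkl factorisations of $W$-operators related to (2) below appear in [Li], and I claim no novelty for (2) itself.

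## 2. Extending the diagonal operator

We use three standard facts about the non-symmetric Jack polynomials $E_\eta$, $\eta\in\mathbb Z_{\geq0}^N$, with parameter $\theta$; see [KS]. They form a homogeneous basis of $K[x_1,\dots,x_N]$. Write $s_{ac}$ for the transposition of $x_a$ and $x_c$, and put $n(\eta)=\#\{c:\eta_c>\eta_1\}$.

* **(J1)** $E_\eta$ is an eigenvector of $\theta x_1\partial_{x_1}+\sum_{c>1}\frac{x_c}{x_1-x_c}(1-s_{1c})$, with eigenvalue $\theta\eta_1-n(\eta)$.
* **(J2)** $x_NE_\eta(x_N,x_1,\dots,x_{N-1})=E_{(\eta_2,\dots,\eta_N,\eta_1+1)}$.
* **(J3)** For a partition $\nu$, the span $U_\nu$ of the $E_\eta$ with $\eta$ a rearrangement of $\nu$ is $S_N$-stable and contains $P^{(\theta)}_\nu(x_1,\dots,x_N)$.

We also use Jack duality [Mac, VI.10]: the substitution $p_j\mapsto-\alpha p_j$ sends $P_\lambda^{(\alpha)}$ to a multiple of $P_{\lambda'}^{(1/\alpha)}$.

Fix $\kappa\in\{-1,\alpha\}$ and let $\bar\kappa$ be the other element, so that $\kappa+\bar\kappa=b$ and $\kappa\bar\kappa=-\alpha$. Both choices will be needed. On $\mathcal F_n=\mathcal F[x_1,\dots,x_n]$ define
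$$
\Xi_a=\Lambda_{x_a}+\kappa\sum_{c\le n,\ c\ne a}\rho_{ac},
$$
where $\rho_{ac}$ is $\rho$ acting with $(x,y)=(x_a,x_c)$.

For $N\ge n$, let $\mathrm{ev}:\mathcal F_n\to K[x_1,\dots,x_N]$ be the homomorphism that fixes $x_1,\dots,x_n$ and sends $p_j$ to $-\kappa\sum_{a\le N}x_a^j$. In degrees at most $N-n$, it is a bijection onto the polynomials symmetric in $x_{n+1},\dots,x_N$. Indeed, that ring is freely generated by $x_1,\dots,x_n$ and $\mathrm{ev}(p_1),\dots,\mathrm{ev}(p_{N-n})$.

**Lemma 4.** For $a\le n$ we have $\mathrm{ev}\circ\Xi_a=\mathcal D_a\circ\mathrm{ev}$, where
$$
\mathcal D_a=\bar\kappa\,x_a\partial_{x_a}-\kappa\sum_{c\le N,\ c\ne a}\frac{x_c}{x_a-x_c}(1-s_{ac}).
$$

*Proof.* By symmetry, take $a=1$. Consider $F=f\,x_1^e\,g$, where $f\in\mathcal F$ and $g$ is a monomial in $x_2,\dots,x_n$. Since $-\kappa\bar\kappa=\alpha$, the chain rule gives
$$
\bar\kappa\,x_1\partial_{x_1}\mathrm{ev}(F)=\mathrm{ev}\Big(\sum_{j\ge1}x_1^{e+j}g\,J_jf+\bar\kappa eF\Big).
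$$
The symmetric factor $\mathrm{ev}(f)$ commutes with the remaining part of $\mathcal D_1$. Write
$$
(1-s_{1c})(x_1^eg)=(x_1^e-x_c^e)g+x_c^e(g-s_{1c}g).
$$
The first summands contribute
$$
-\kappa\sum_{c\ne1}\sum_{j=1}^ex_1^{e-j}x_c^j\,g=\Big(\sum_{j=1}^ex_1^{e-j}\,\mathrm{ev}(p_j)+\kappa e\,x_1^e\Big)g.
$$
As $\kappa+\bar\kappa=b$, the terms so far add up to $\mathrm{ev}(\Lambda_{x_1}F)$.

The second summand vanishes for $c>n$. For $c\le n$, write $g=x_c^lg'$ with $g'$ free of $x_c$. The contribution is then
$$\kappa\,x_c^{e+1}\,\frac{x_1^l-x_c^l}{x_1-x_c}\,g'=\kappa\,\rho_{1c}(x_1^eg).\qquad\square$$

Take $\theta=-\bar\kappa/\kappa$, which is $\alpha$ for $\kappa=-1$ and $1/\alpha$ for $\kappa=\alpha$. By (J1), the eigenvalue of $\mathcal D_1$ on $E_\eta$ is $\bar\kappa\eta_1+\kappa\,n(\eta)$. By Lemma 4, each $\Xi_a$ is therefore diagonalisable, with eigenvalues in the set of contents
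$$\mathcal C=\{\alpha a-c:\ a,c\in\mathbb Z_{\geq0}\}.$$

**Proposition 5.** There is a degree-preserving linear operator $\hat G$ on $\bigcup_n\mathcal F_n$, depending on $\kappa$ and preserving each $\mathcal F_n$, such that:

1. $\hat GP_\lambda=G_\lambda P_\lambda$;
2. on $\mathcal F_n$, it commutes with $S_n$ and with each $\Xi_a$;
3. on $\mathcal F_n$, it satisfies $\hat G\,x_a=x_aG(\Xi_a)\,\hat G$;
4. it is injective if $G$ has no zero in $\mathcal C$.

*Proof.* Let $\hat G_N$ act on $U_\nu$ by the scalar $\prod_{(i,j)\in\nu}G\big(\bar\kappa(j-1)+\kappa(i-1)\big)$. By (J1) and (J3), it commutes with $\mathcal D_1$ and with $S_N$, hence with every $\mathcal D_a$.

Let $E_\eta\in U_\nu$. By (J2), $x_1E_\eta$ is obtained from $E_{(\eta_2,\dots,\eta_N,\eta_1+1)}$ by permuting variables. By (J3) it lies in $U_{\nu\cup\square}$, where $\square$ is the box in row $n(\eta)+1$ and column $\eta_1+1$. The factor attached to this box is $G(\bar\kappa\eta_1+\kappa\,n(\eta))$, which is the eigenvalue of $G(\mathcal D_1)$ on $E_\eta$. Hence
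$$
\hat G_N\,x_a=x_aG(\mathcal D_a)\,\hat G_N \tag{2}
$$
for $a=1$, and so for all $a$ by symmetry.

We have $\mathrm{ev}(P_\lambda)\in U_\lambda$ if $\kappa=-1$. By Jack duality, $\mathrm{ev}(P_\lambda)\in U_{\lambda'}$ if $\kappa=\alpha$. In both cases $\hat G_N$ multiplies $\mathrm{ev}(P_\lambda)$ by $G_\lambda$.

Since $\hat G_N$ commutes with $S_N$, it can be transported through $\mathrm{ev}$ to the part of $\mathcal F_n$ of degree at most $N-n$. There it satisfies (1)–(4) of the proposition, by Lemma 4 and the above. Properties 1 and 3 determine it by induction on the degree, so it does not depend on $N$. It is compatible with the inclusions $\mathcal F_{n-1}\subset\mathcal F_n$ because $\mathrm{ev}$ is. $\square$

## 3. The constraint complex

Let $\Omega^n\subset\mathcal F_n$ consist of the elements that are antisymmetric in $x_1,\dots,x_n$ and divisible by $x_1\cdots x_n$. In particular $\Omega^0=\mathcal F$. Identifying $\det(x_a^{j_c})_{a,c}$ with $\frac{dp_{j_1}}{j_1}\wedge\dots\wedge\frac{dp_{j_n}}{j_n}$ makes $\Omega^n$ the space of polynomial $n$-forms in $\mathbf p$.

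For $\omega\in\Omega^{n-1}$, write $\omega'=\omega(x_2,\dots,x_n)\in\mathcal F_n$. Put $\mathrm{Alt}=\frac1{(n-1)!}\sum_{\sigma\in S_n}\mathrm{sgn}(\sigma)\,\sigma$. The de Rham differential is
$$
d\omega=\mathrm{Alt}\sum_{j\ge1}x_1^j\,j\,\frac{\partial\omega'}{\partial p_j}.
$$
We deform it to
$$
\delta_\kappa\omega=d\omega-\frac1\alpha\,\mathrm{Alt}\ Q\big(x_1G(\Xi_1)\big)\,\omega'.
$$
Let $\Pi=\exp\sum_{m\geq1} t^mp_mq_m/(\alpha m)$. The Cauchy identity [Mac, VI.10] gives $\tau=\hat G(\Pi)$.

**Proposition 6.** The operator $\delta_\kappa$ maps $\Omega^{n-1}[[t]]$ to $\Omega^n[[t]]$, and
$$
\delta_\kappa\,\hat G\,(\Pi\omega)=\hat G\,(\Pi\,d\omega),\qquad\delta_\kappa^2=0. \tag{3}
$$
The complex $(\Omega^\bullet[[t]],\delta_\kappa)$ is exact at $\Omega^n[[t]]$ for every $n\geq1$.

*Proof.* Properties 2 and 3 of Proposition 5 show that $\hat G$ preserves antisymmetry and divisibility by each $x_a$. So it preserves $\Omega^n$. It also commutes with $\mathrm{Alt}$ and with $\omega\mapsto\omega'$.

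*Step 1: $\hat G$ commutes with $d$.* For $l\ge1$, the polynomial
$$\rho_{1c}(x_c^l)-x_c^l=\sum_{e=1}^{l-1}x_1^ex_c^{l-e}$$
is symmetric in $x_1,x_c$. As $\omega'$ is free of $x_1$, it follows that $\mathrm{Alt}\,\rho_{1c}\omega'=\mathrm{Alt}\,\omega'$. Also $\Lambda_{x_1}\omega'=\sum_{j\geq1}x_1^jJ_j\omega'$. Therefore
$$
\alpha\,d\omega=\mathrm{Alt}\,\big(\Xi_1-(n-1)\kappa\big)\omega',
$$
and every operation on the right commutes with $\hat G$.

*Step 2: the intertwining relation.* By the Leibniz rule,
$$
\Pi\,d\omega=d(\Pi\omega)-\frac1\alpha\mathrm{Alt}\ Q(x_1)(\Pi\omega)'.
$$
Apply $\hat G$. Step 1 and the relation $\hat G\,Q(x_1)=Q(x_1G(\Xi_1))\,\hat G$ give the first identity in (3).

*Step 3: $\delta_\kappa$ is a differential.* Suppose $G$ has no zero in $\mathcal C$. Then $\hat G$ is bijective on each finite-dimensional graded piece of $\Omega^n$. By Step 2, $\delta_\kappa$ is conjugate to $d$. So it maps $\Omega^{n-1}[[t]]$ to $\Omega^n[[t]]$ and squares to zero.

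For general $G$, apply this to $G+\varepsilon$ over $K(\varepsilon)$. The matrix coefficients of $\delta_\kappa$ are polynomial in $\varepsilon$, so we may set $\varepsilon=0$.

*Step 4: exactness.* We prove slightly more. Let $n\ge1$, and let $\delta':\Omega^n[[t]]\to\Omega^{n+1}[[t]]$ be any $K[[t]]$-linear map with $\delta'\equiv d\pmod t$ and $\delta'\delta_\kappa=0$.

Suppose $\delta'\omega=0$ and $\omega=t^e\omega_0+O(t^{e+1})$. Then $d\omega_0=0$, so $\omega_0=d\eta_0$ by the polynomial Poincaré lemma. The element $\omega-t^e\delta_\kappa\eta_0$ lies in $\ker\delta'$ and is $O(t^{e+1})$. Iterating gives $\ker\delta'=\operatorname{im}\delta_\kappa$. $\square$

**Proof of Theorem 1.** On $\Omega^0[[t]]$, and for either $\kappa$, we have $\delta_\kappa f=\sum_{i\geq1}x_1^iL_if$. Taking $\omega=1$ in (3) gives $L_i\tau=0$.

Let $f$ be any solution. After subtracting $f|_{\mathbf p=0}\cdot\tau$, we may assume $f|_{\mathbf p=0}=0$. If $f\neq0$, its lowest nonzero $t$-coefficient is killed by every $\partial/\partial p_i$ and has no constant term. This is impossible, so $f=0$. $\square$

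**Proof of Theorem 2(a)–(c).** Let $\omega=\sum_{l\geq1}f_lx_1^l\in\Omega^1[[t]]$ and write $(x_1,x_2)=(x,y)$. On $\mathcal F_2[[t]]$ we have $Q(xG(\Xi_1))=W(\kappa)$. Split this as $W(0)+(W(\kappa)-W(0))$, and note that $W(0)$ commutes with $y$. With $s=s_{12}$ we obtain
$$
[x^iy^j]\,\delta_\kappa\omega=L_if_j-L_jf_i-[x^iy^j]\,(1-s)\,\frac{W(\kappa)-W(0)}{\alpha}\sum_lf_ly^l.
$$
Put $\delta'=(\delta_\alpha+\alpha\,\delta_{-1})/(1+\alpha)$ on $\Omega^1[[t]]$. By (1),
$$
[x^iy^j]\,\delta'\omega=L_if_j-L_jf_i-\sum_lD_{ij}^lf_l .
$$
The maps $\delta_\alpha$ and $\delta_{-1}$ agree on $\Omega^0[[t]]$, and each squares to zero. So $\delta'$ kills $\sum_lx_1^lL_lf$ for every $f$, which is (a). Step 4 applied to $\delta'$ gives (b).

For (c), the coefficient of $w^n$ in $(xG(\Lambda_x+w\rho))^m$ is a combination of words with at most $km-n$ letters $\Lambda_x$. Only $n\ge2$ occurs in (1), and each numerical coefficient there lies in $\mathbb Z[b]$. $\square$

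## 4. Sharpness, and the cubic case

The operator $\rho$ sends $x^ay^c$ to the sum of all monomials of the same degree whose $y$-exponent exceeds $a$. So $C_{ij}^l$ can be computed by counting sequences of exponents.

**Proof of Theorem 2(d).** Put $\nu=km$ and $l=i+j+\nu-m-2$. Let $g$ be the leading coefficient of $G$. We compute the coefficient of $p_1^{\nu-2}$ in $C_{ij}^l(1)$.

A contributing term comes from the word $(x\,\square^k)^m$, which has $\nu$ slots $\square$. Exactly two slots hold $\rho$, and every other slot acts by $x^a\mapsto p_1x^{a-1}$ with $a\geq1$. The first slot to act must hold $\rho$, because the $x$-exponent starts at $0$.

There are $\nu-1$ positions for the second $\rho$, and it must output the $y$-exponent $j$. Let $a$ be the $x$-exponent just before it. We need $0\le a<j$. In the $m-1$ positions that directly follow a multiplication by $x$, we also need $a\ge1$.

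Conversely, such an $a$ determines all other exponents, by reading the word backwards from $a$ and from the final monomial $x^iy^j$. The resulting $x$-exponents are nonnegative. The $y$-exponent between the two letters $\rho$ is at least $j-a>0$, so the sequence is admissible.

The coefficient is therefore $t^mg^m\big((\nu-1)j-m+1\big)$, and
$$
[p_1^{\nu-2}]\,D_{ij}^l(1)=t^mg^m(\nu-1)(j-i)\ne0 .
$$

Now suppose $t\sum_h\tilde D^hL_h=\sum_hD_{ij}^hL_h$. Apply both sides to $p_l$ and take the coefficient of $t^m$. Since $L_hp_l=l\,\delta_{h,l}+O(t^m)$, we get $[t^{m-1}]\tilde D^l(1)=[t^m]D_{ij}^l(1)$. So $\tilde D^l$ has length at least $\nu-2$.

Finally, scalar structure operators are automatically divisible by $t$, because the $\partial/\partial p_h$ commute and are linearly independent. $\square$

**Example.** Take $q_m=\delta_{m,1}$, so that $\Delta$ is linear in $G$. For $G=z^2$ we have $\Delta=tx\rho^2$ and $C_{ij}^l=tj\,\delta_{l,i+j-1}$. This is the half-Virasoro algebra.

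For $G=z^3$ we have $\Delta=tx(\Lambda\rho^2+\rho\Lambda\rho+\rho^2\Lambda+b\rho^3)$. With $n=i+j-1$, counting exponents gives
$$
t^{-1}C_{ij}^l=\Big(j\,\mathbf 1_{l\ge j}+\big(\min(l,n)-i+1\big)_++\min(l,j)\,\mathbf 1_{l<n}\Big)J_{n-l}+b\,j(2i+j-2)\,\delta_{l,n}.
$$
For $i>j$ it follows that $-t^{-1}D_{ij}^l=c_lJ_{n-l}+b(i-j)(i+j-2)\delta_{l,n}$, where
$$
c_l=\begin{cases}0&l<j,\\ 2l-3j+1&j\le l<i,\\ 3(i-j)&i\le l<n,\\ 2(i-j)&l\geq n.\end{cases}
$$
This is exactly the operator $D_{ij,l}(3)$ of [BN, Proposition 3], where the constraints are the $-L_i$.

## 5. Duality and rooting

**Proof of Theorem 3.** Extend the bilinear form to $\mathcal F[x]$ by $\langle fx^a,gx^c\rangle=\delta_{ac}\langle f,g\rangle$. The adjoint of $J_n$ is $J_{-n}$, so $\Lambda$ is self-adjoint.

We show by induction on the degree that $\hat G$ is self-adjoint on $\mathcal F[x]$. It preserves the orthogonal decomposition $\mathcal F\oplus x\mathcal F[x]$. It is self-adjoint on $\mathcal F$ because the $P_\lambda$ are orthogonal. On the second summand,
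$$
\langle\hat G(xu),xv\rangle=\langle G(\Lambda)\hat Gu,v\rangle .
$$
This is symmetric in $u$ and $v$, because $G(\Lambda)$ and $\hat G$ commute and are self-adjoint in the lower degree.

By property 3 of Proposition 5, $A_{i,m}\hat Gf=[x^i]\,\hat G(x^mf)$. Hence
$$
\tau_{i,m}=\sum_{|\lambda|+m=|\mu|+i}t^{|\lambda|+m}\,
\frac{\langle\hat G(x^mP_\lambda),\,x^iP_\mu\rangle}{\langle P_\lambda,P_\lambda\rangle\langle P_\mu,P_\mu\rangle}\,P_\mu(\mathbf p)P_\lambda(\mathbf q).
$$
Self-adjointness of $\hat G$ now gives the claim. $\square$

Now let $G=\prod_{l=1}^k(u_l+z)$ and $H=\alpha\log\tau$. Let $H^{(i,m)}$ be the generating series of connected rooted non-oriented $k$-constellations with root face of degree $i$ and root vertex of degree $m$. Each is counted with its $b$-weight from [CD]. The variable $t$ marks the size and $u_l$ marks vertices of colour $l$. The variables $p_j$ and $q_j$ mark, respectively, non-root faces and non-root colour-0 vertices of degree $j$.

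We use the decomposition equation of Chapuy and Dołęga. It is [CD, Theorem 3.10 and Corollary 5.9], combined as in [BN, §§2.2, 2.4]. In our normalisation it reads
$$
H^{(i,m)}=t^m[x^i]\Big(x\,G\Big(\Lambda+\sum_{j\geq1}x^j\,j\frac{\partial H}{\partial p_j}\Big)\Big)^m\,1. \tag{4}
$$
Let $\tilde H^{(i,m)}$ be the same series, with each rooted constellation given the $b$-weight of its dual.

**Corollary 7.** For all $k,i,m\ge1$, with no restriction on degrees,
$$
i\frac{\partial H}{\partial p_i}=\sum_{n\ge1}q_nH^{(i,n)}
\qquad\text{and}\qquad
\tilde H^{(i,m)}=H^{(i,m)}.
$$

*Proof.* We have $\tau^{-1}\Lambda\,\tau=\Lambda+\sum_jx^j\,j\,\partial H/\partial p_j$. So (4) says that $H^{(i,m)}=\tau_{i,m}/\tau$, and the first identity is Theorem 1.

Duality exchanges faces with colour-0 vertices, exchanges the root face with the root vertex, and reverses the colours $1,\dots,k$. Since (4) is symmetric in the $u_l$, we get $\tilde H^{(i,m)}(\mathbf p,\mathbf q)=H^{(m,i)}(\mathbf q,\mathbf p)$. Theorem 3 and the symmetry of $\tau$ in $\mathbf p,\mathbf q$ finish the proof. $\square$

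The first identity is the conjectured rooting property. The second extends [BN, Corollary 2] to all models. It also refines it, since that corollary concerns only the sum over $m$.

## 6. Non-polynomial weights

Modulo any power of $\hbar$, a formal series $G=\sum_ng_n\hbar^nz^n$ is a polynomial. So the identities of Theorems 1, 2(a) and 3 hold for all such weights. This includes $G=e^{\hbar z}$, the weight of double $b$-Hurwitz numbers.

They also hold for an arbitrary function $G:\mathcal C\to K$. By Section 2, the operators $\Lambda_x+w\rho$ with $w\in\{0,-1,\alpha\}$ are diagonalisable with eigenvalues in $\mathcal C$. So $L_i$ and the first expression in (1) are defined. On a fixed element and at a fixed order in $t$, each identity involves finitely many values of $G$, and a polynomial interpolates these values.

For rational $G=P/R$, where $R$ has no zero in $\mathcal C$, the $L_i$ need not have finite length. In two cases we can clear the denominator. Let $\sigma$ be the $\mathcal F$-linear map with $\sigma(x^a)=x^{a-1}$ for $a\geq 1$ and $\sigma(1)=0$. Put $V=R(\Lambda)\sigma$, so that $V\,xG(\Lambda)=P(\Lambda)$. Theorem 1 reads
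$$\Lambda\tau=Q(xG(\Lambda))\,\tau .$$

* If $q_m=\delta_{m,1}$, applying $V$ gives $V\Lambda\tau=tP(\Lambda)\tau$. This recovers the finite-length constraints of [CDO].
* If $P=1$ and $q_m=0$ for $m>r$, applying powers of $V$ gives the finite-length system
$$V^r\Lambda\tau=t^rq_r\tau,\qquad [x^0]\,V^m\Lambda\tau=t^mq_m\tau\quad(1\le m<r).$$
This system is equivalent to the constraints, because $Vv=0$ and $[x^0]v=0$ together force $v=0$. It covers monotone double $b$-Hurwitz numbers whose second profile has bounded parts.

I do not claim a finite-length form for general $P/R$ with $r\ge2$.

## 7. The Macdonald case

In this section $K\supseteq\mathbb Q(\mathsf q,\mathsf t)$. We define $\tau$ as before, using the Macdonald polynomials $P_\lambda$, their scalar product, and $G_\lambda=\prod_{(i,j)\in\lambda}G(\mathsf q^{j-1}\mathsf t^{1-i})$. The Cauchy kernel [Mac, VI.2 and VI.4] is
$$\Pi=\exp\sum_{n\geq1}\frac{1-\mathsf t^n}{1-\mathsf q^n}\frac{t^np_nq_n}{n}.$$
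In the modified Macdonald normalisation, this series is characterised in [BBD] by equations that act on both sets of variables. The constraints below act on $\mathbf p$ alone.

Let $S_x$ be the substitution $p_n\mapsto p_n+(\mathsf q^n-1)x^n$, and let $s$ exchange $x$ and $y$. Put
$$
\phi(z)=\exp\sum_{n\geq1}\frac{(\mathsf t^n-1)t^nq_nz^n}{n},\qquad
h(z)=\exp\sum_{n\geq1}\frac{(1-\mathsf t^{-n})p_nz^n}{n},
$$
$$
\beta(z)=\frac{1-z/\mathsf t}{1-z},\qquad
T=\mathsf t+\frac{\mathsf tx-y}{x-y}(s-1).
$$
Define $\mathbb L_x$ on $\mathcal F[x]$ and $\mathbb X$ on $\mathcal F[x,y]$ by generating series in $z$, for $f\in\mathcal F$:
$$
\mathbb L_x\frac{f}{1-zx}=\frac{h(z)\,S_xf}{(1-\mathsf qzx)\,\beta(zx)},
\qquad
\mathbb X\frac{fy^l}{1-zx}=\mathsf t^{-1}T\Big(\frac{x^l}{\beta(zx)}\,\mathbb L_y\frac{f}{1-zy}\Big).
$$
We extend $\mathbb L_x$ linearly in $y$. It is a Lax operator of the kind studied in [NS2, Mi]. Redefine
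$$
L_if=[x^i]\big(S_x-\phi(xG(\mathbb L_x))\big)f,
\qquad
C_{ij}^lf=[x^iy^j]\big(\phi(xG(\mathbb X))-\phi(xG(\mathbb L_x))\big)(fy^l).
$$

**Theorem 8.** The series $\tau$ is the unique solution of $L_i\tau=0$ $(i\ge1)$ in $\mathcal F[[t]]$ with $\tau|_{\mathbf p=0}=1$. Moreover,
$$[L_i,L_j]=\sum_{l\ge1}\big(C_{ij}^l-C_{ji}^l\big)L_l .$$

*Proof.* Let $T_a$ be $T$ acting on $(x_a,x_{a+1})$. Put
$$(\varpi F)(x_1,\dots,x_N)=F(\mathsf qx_N,x_1,\dots,x_{N-1}),\qquad Y=\mathsf t^{1-N}T_1\cdots T_{N-1}\varpi.$$
The $T_a$ are invertible and satisfy $T_ax_aT_a=\mathsf tx_{a+1}$. The non-symmetric Macdonald polynomials $E_\eta$ form a homogeneous basis with the following properties [BF, Mar].

* $YE_\eta=\mathsf q^{\eta_1}\mathsf t^{-n(\eta)}E_\eta$.
* $x_N\varpi E_\eta$ is proportional to $E_{(\eta_2,\dots,\eta_N,\eta_1+1)}$.
* The span $U_\lambda$, defined as in (J3), is stable under the $T_a$ and contains $P_\lambda$.

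Let $\hat G$ act on $U_\lambda$ by $G_\lambda$. It commutes with the $T_a$ and with $Y$, hence with $\varpi$. The argument for (2) gives $\hat Gx_N\varpi=x_N\varpi G(Y)\hat G$.

Write $x=x_{N-1}$, $y=x_N$, $T=T_{N-1}$, and $\mathcal Y=\varpi Y\varpi^{-1}=\mathsf t^{1-N}\varpi T_1\cdots T_{N-1}$. Using $x=\mathsf tT^{-1}yT^{-1}$, we obtain
$$
\hat Gy=y\,G(\mathcal Y)\,\hat G,\qquad \hat Gx=x\,G(T\mathcal YT^{-1})\,\hat G. \tag{5}
$$

Evaluate $p_n\mapsto\sum_{a\le N}x_a^n$. This is injective on $\mathcal F[x,y]$ in any fixed degree once $N$ is large, so it suffices to prove all identities after evaluation. For $f\in\mathcal F$ we have $\varpi(fy^l)=x^lS_yf$, and $h(z)$ evaluates to $\prod_a\beta(zx_a)$.

A direct calculation gives
$$\mathsf t^{-1}T_a\frac1{1-zx_{a+1}}=\frac{\beta(zx_{a+1})}{1-zx_a}.$$
Also, $T_a$ commutes with multiplication by anything symmetric in $x_a,x_{a+1}$. Iterating, we find
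$$
\mathcal Y\frac{f}{1-zy}=\frac{S_yf}{1-\mathsf qzy}\prod_{a\le N-1}\beta(zx_a),
$$
$$
T\mathcal YT^{-1}\frac{fy^l}{1-zx}=\mathsf t^{-1}T\Big(\frac{x^l\,S_yf}{1-\mathsf qzy}\prod_{a\le N-2}\beta(zx_a)\Big).
$$
So $\mathcal Y$ acts as $\mathbb L_y$ on $\mathcal F[y]$, and $T\mathcal YT^{-1}$ acts as $\mathbb X$ on $\mathcal F[x,y]$.

Put $L(y)=\sum_{i\geq1}y^iL_i$. Since $S_y=\varpi$ on $\mathcal F$, (5) gives
$$L(y)\,\hat G=\hat G\,\big(S_y-\phi(y)\big)\quad\text{on }\mathcal F[[t]].$$
As $S_y\Pi=\phi(y)\Pi$, we conclude that $L(y)\tau=0$.

Uniqueness follows as in Theorem 1, once we know that $S_xf=f$ forces $f\in\mathcal F$ to be constant. To see this, iterate the substitution with independent variables $x_1,\dots,x_N$ for large $N$. Their first $N$ power sums are algebraically independent, so $f$ is invariant under all translations.

For the commutators, (5) gives, for $f\in\mathcal F$,
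$$
\big(\varpi+\phi(xG(\mathbb X))\big)L(y)\hat Gf
=\hat G\big(\varpi+\phi(x)\big)\big(S_y-\phi(y)\big)f
=\hat G\big(S_xS_y-\phi(x)\phi(y)\big)f.
$$
The right side is symmetric in $x,y$, because the polynomials symmetric in $x,y$ form $\ker(T-\mathsf t)$, which $\hat G$ preserves. As in Step 3 of Proposition 6, we may assume that $\hat G$ is invertible. Since $\varpi L(y)=S_yL(x)=s\,S_xL(y)$, we get
$$
(1-s)\,S_xL(y)=(1-s)\,\phi(xG(\mathbb X))\,L(y).
$$
Subtract $(1-s)\,\phi(xG(\mathbb L_x))L(y)$ from both sides. The left side becomes $\sum_{i,j}x^iy^j[L_i,L_j]$. Extracting the coefficient of $x^iy^j$ finishes the proof. $\square$

## References

* [AvM] M. Adler, P. van Moerbeke, *Hermitian, symmetric and symplectic random ensembles: PDEs for the distribution of the spectrum*, Ann. of Math. 153 (2001).
* [BF] T. H. Baker, P. J. Forrester, *A $q$-analogue of the type $A$ Dunkl operator and integral kernel*, IMRN (1997).
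* [BBD] H. Ben Dali, V. Bonzom, M. Dołęga, *Path operators and $(q,t)$-tau functions*, arXiv:2506.06036.
* [BCD] V. Bonzom, G. Chapuy, M. Dołęga, *$b$-monotone Hurwitz numbers: Virasoro constraints, BKP hierarchy, and $O(N)$-BGW integral*, IMRN (2023).
* [BN] V. Bonzom, V. Nador, *Constraints for $b$-deformed constellations*, arXiv:2312.10752.
* [CM] E. Carlsson, A. Mellit, *A proof of the shuffle conjecture*, J. Amer. Math. Soc. 31 (2018).
* [CD] G. Chapuy, M. Dołęga, *Non-orientable branched coverings, $b$-Hurwitz numbers, and positivity for multiparametric Jack expansions*, Adv. Math. 409 (2022), arXiv:2004.07824.
* [CDO] N. K. Chidambaram, M. Dołęga, K. Osuga, *$b$-Hurwitz numbers from Whittaker vectors for $\mathcal W$-algebras*, arXiv:2401.12814.
* [Dr] Ya. Drachov, *Generalized $\widetilde W$ algebras*, arXiv:2406.13624.
* [DMP] Ya. Drachov, A. Mironov, A. Popolitov, *$W_{1+\infty}$ and $\widetilde W$ algebras, and Ward identities*, arXiv:2311.17738.
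* [KS] F. Knop, S. Sahi, *A recursion and a combinatorial formula for Jack polynomials*, Invent. Math. 128 (1997).
* [Li] F. Liu, *Differential equations for Macdonald's hypergeometric series via Dunkl operators of type A*, arXiv:2611.29289.
* [Mac] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.
* [MMM] A. Marshakov, A. Mironov, A. Morozov, *From Virasoro constraints in Kontsevich's model to $W$-constraints in two-matrix models*, Mod. Phys. Lett. A 7 (1992).
* [Mar] D. Marshall, *Symmetric and nonsymmetric Macdonald polynomials*, Ann. Comb. 3 (1999).
* [Mi] R. Mickler, *On the Nazarov–Sklyanin Lax operator for Macdonald functions*, arXiv:2610.12326.
* [MOP] A. Mironov, A. Oreshina, A. Popolitov, *Two $\beta$-ensemble realization of $\beta$-deformed WLZZ models*, arXiv:2403.05965.
* [NS1] M. Nazarov, E. Sklyanin, *Integrable hierarchy of the quantum Benjamin–Ono equation*, SIGMA 9 (2013).
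* [NS2] M. Nazarov, E. Sklyanin, *Lax operator for Macdonald symmetric functions*, Lett. Math. Phys. 105 (2015).
* [SV] A. N. Sergeev, A. P. Veselov, *Dunkl operators at infinity and Calogero–Moser systems*, IMRN (2015).
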